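# Long-distance form of the projected Jain wave functions at arbitrary spin polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equal-time generating functional of the spin-resolved densities in the lowest-Landau-level composite fermion states of Jain and Kamilla, for every filling $\nu=P/(2sP+1)$ and every spin polarization. Its logarithm equals the Gaussian functional of one-loop Chern-Simons theory, up to an error that is linear in the probe and logarithmic in the number $N$ of electrons. The proof uses no gap, screening hypothesis or mean field expansion. It follows that the non-analytic Jastrow exponents of the field theory govern all long-wavelength fluctuations that displace between many times $\ln N$ electrons and a small fixed fraction of them. We also show that charge and spin are rigid, up to a factor $\ln N$, on every length scale.

## I. INTRODUCTION

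The modulus of a ground state wave function can be recovered from the generating functional of its equal-time density correlations [1]. Lopez and Fradkin [2] used this to study fully polarized quantum Hall states in Chern-Simons (CS) theory. Mandal and Ravishankar [3] extended their calculation to composite fermions that carry $2s$ vortices and fill $p_\sigma$ effective Landau levels of spin $\sigma$. Apart from one-body factors, they found

$$
|\Psi|^2\approx\prod_{i<j}|z_i-z_j|^{2K_{\sigma_i\sigma_j}},\qquad K_{\sigma\tau}=\frac{\delta_{\sigma\tau}}{p_\sigma}+2s, \tag{1.1}
$$

at the filling $\nu=P/(2sP+1)$, where $P=\sum_\sigma p_\sigma$.

That derivation stops at one loop and drops all connected correlations of more than two densities. Moreover, if some $p_\sigma>1$, the exponents are fractional and (1.1) does not describe a state in the lowest Landau level (LLL). The microscopic states used at these fillings are those of Jain [4], normally projected by the method of Jain and Kamilla (JK) [5,6]. They are determinants in which every entry depends on every electron, and they have no exact plasma analogy.

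The long-distance theory has advanced since, but it still rests on assumptions. The conformal field theory description of Jain states needs a generalized screening hypothesis [7]. Kundu, Dora, Nguyen and Balram [8] recently obtained the spin-resolved structure factor, proportional to $q^2K^{-1}$, from an effective Maxwell-CS action. Proofs are available for the Laughlin plasma [9–11], for filled Landau levels [12], and lately for the Laughlin gap [13]. We know of no published proof connecting (1.1) with a projected Jain state in which some $p_\sigma>1$.

Here we supply such a proof. Let the electrons move on the unit sphere, with Laplacian $\Delta$ and area measure $dx$ normalized to one. For a real probe $f=(f_\sigma)$ put

$$
X_f=\sum_i f_{\sigma_i}(x_i),\qquad 
\mathcal E[f]=\frac12\sum_{\sigma,\tau}K^{-1}_{\sigma\tau}\int\nabla f_\sigma\cdot\nabla f_\tau\,dx,\qquad
K^{-1}_{\sigma\tau}=p_\sigma\delta_{\sigma\tau}-\frac{2s\,p_\sigma p_\tau}{2sP+1}.
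$$

**Theorem.** *Fix integers $s\ge1$ and $p_\sigma\ge1$. There are constants $c,C>0$ such that every sufficiently large JK ground state obeys*

$$
\Big|\ln\big\langle e^{X_f}\big\rangle-\mathcal E[f]\Big|\le C\,\big(1+\|\Delta f\|_\infty\big)\ln N \tag{1.2}
$$

*for all $C^2$ probes with $\int f_\sigma\,dx=0$ and $\|\Delta f\|_\infty\le cN$.*

Consider a probe of amplitude $t$ that oscillates over the whole sphere with wave number $q\ge1$. The relative error in (1.2) is then of order $(\ln N)/t$, as long as $tq^2\le cN$. The theorem therefore has content at all wavelengths much longer than $\sqrt{\ln N}$ magnetic lengths. It includes probes that change the density by a finite fraction.

The proof compares states with different numbers of electrons, in the spirit of Widom's insertion method [14]. Two other tools also have precedents. Degree bounds for clusters underlie the theory of root configurations and patterns of zeros [15], and testing polynomials on fused clusters goes back to Feigin and Stoyanovsky [16]. What we need of these is derived below.

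Section II proves (1.2). Section III turns it into a statement about the wave functions and explains the fractional exponents. Section IV establishes the rigidity of charge and spin, and Section V concludes. The Appendix compares our results with earlier ones.

## II. THE GENERATING FUNCTIONAL

### A. The projected states

We allow any number of components $\sigma=1,\dots,\kappa$, and call $\sigma$ the spin. Full polarization is $\kappa=1$. Constants $c,C$ may change from line to line, but never depend on $N$, $f$ or the electron positions.

Let $z$ be the stereographic coordinate and $\chi(x,y)$ half the chord length, so that $\chi(z,0)^2=|z|^2/(1+|z|^2)$. The kernel $G=1+\ln\chi^2$ has zero mean, and it inverts $\Delta$ on functions of zero mean.

Let $\mathcal O_\sigma$ be the span of the operators $z^m\partial^a$ with $m\ge0$ and $0\le a<p_\sigma$. We call $a$ the *level* and $m-a$ the *weight*. If negative $m$ is allowed, an operator of weight $\ell$ has the form $z^\ell\pi(\theta)$, with $\theta=z\partial$ and $\deg\pi<p_\sigma$.

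Call this operator $(n,d)$-*admissible* if $\ell<n$, or if $\pi$ vanishes at $d,d-1,\dots,d-\ell+n$. An operator with rational coefficients is admissible if each term of its expansion at infinity is. This is the condition of regularity at infinity for a map from flux $d$ to flux $d+n-1$. It is preserved by multiplication with $1/z$ on either side.

Let $\mathcal D_\sigma(n,d)$ consist of the admissible elements of $\mathcal O_\sigma$. In weight $\ell$, these are the operators for which $\pi$ is divisible by

$$
\pi_\ell(\theta)=\begin{cases}\theta(\theta-1)\cdots(\theta+\ell+1),&\ell<0,\\ 1,&0\le\ell<n,\\ (\theta-d)(\theta-d+1)\cdots(\theta-d+\ell-n),&\ell\ge n.\end{cases} \tag{2.1}
$$

The operators $z^\ell\theta^b\pi_\ell(\theta)$ of order less than $p_\sigma$ form the *standard basis*, which has $p_\sigma(n+p_\sigma-1)$ elements. In weights below $n$ it is related to the monomial basis by a unitriangular matrix. The JK orbitals of the lowest $p_\sigma$ levels at effective monopole strength $(n-1)/2$, given in Eq. (12) of Ref. [5], form another basis of this space.

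Take $N_\sigma=p_\sigma(n_\sigma+p_\sigma-1)$ electrons of spin $\sigma$, at positions $Z=(z_i)$. Put $d=s(N-1)$ and $J_i(z)=\prod_{j\ne i}(z-z_j)$, where the product runs over all spins. The JK state is

$$
\Psi_n(Z)=\prod_\sigma\det\big[(DJ_i^s)(z_i)\big]. \tag{2.2}
$$

Here $i$ runs over the electrons of spin $\sigma$, and $D$ over the standard basis of $\mathcal D_\sigma(n_\sigma,d)$.

Electrons of spin $\sigma$ see the flux $\Phi_\sigma=2s(N-1)+n_\sigma-1$. The physical states have all $n_\sigma$ equal, and we then treat $n$ and $\Phi$ as numbers. At intermediate steps the $n_\sigma$ will differ by bounded amounts. Since each determinant fills complete angular momentum shells, $\Psi_n$ is rotation invariant. So is

$$
W_n(Z)=|\Psi_n(Z)|^2\prod_i(1+|z_i|^2)^{-\Phi_{\sigma_i}} .
$$

With $\mathbf N=(N_\sigma)$, define for probes of zero mean

$$
\mathcal Z_n[f]=\int W_n\,e^{X_f}\prod_i dx_i,\qquad 
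R_n[f]=\ln\mathcal Z_n[f]-\mathcal E[f]+\tfrac12\mathbf N^TK\mathbf N. \tag{2.3}
$$

The theorem is a bound on $|R_n[f]-R_n[0]|$.

### B. What the projection retains

Projection can annihilate composite fermion states [17]. We first show that it annihilates nothing near the most compact state of a large cluster.

Take $k_\sigma$ electrons of spin $\sigma$ at points $u_l$. Write $|k|=\sum_\sigma k_\sigma$, $g(z)=\prod_l(z-u_l)$ and $g_l(z)=g(z)/(z-u_l)$. A wedge of operators $F\in\bigotimes_\sigma\bigwedge^{k_\sigma}\mathcal O_\sigma$ has the components

$$
F_\alpha(u)=\prod_\sigma\det\big[\text{coefficient of }\partial^{\alpha_l}\text{ in }D\text{ at }u_l\big].
$$

Its projection is

$$
\Pi F=\prod_\sigma\det\big[(Dg_l^s)(u_l)\big]=\sum_\alpha F_\alpha(u)\prod_l(\partial^{\alpha_l}g_l^s)(u_l), \tag{2.4}
$$

and we extend both definitions linearly. The map $\Pi$ commutes with translations and with multiplication by symmetric polynomials. It sends total weight $e$ to degree $e+s|k|(|k|-1)$.

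Call a pair $(\sigma,a)$ a *colour*, and let $\gamma=(\gamma_{\sigma a})$ count the electrons of each colour in $\alpha$. In the sector $\gamma$, the function $F_\alpha$ is a product of one Vandermonde determinant for each colour and a polynomial $S$ symmetric in each colour. The wedge $F_\gamma$ of the monomials with $m<\gamma_{\sigma a}$ has $S=\pm1$. Its weight is

$$
e(\gamma)=\tfrac12\sum_{\sigma,a}\gamma_{\sigma a}(\gamma_{\sigma a}-1)-\operatorname{lev}\gamma,\qquad \operatorname{lev}\gamma=\sum_{\sigma,a}a\,\gamma_{\sigma a}.
$$

The least weight at given $k$ is $e_k=\sum_\sigma k_\sigma^2/2p_\sigma+O(|k|)$. The weight minus $e_k$ will be called the *excess*.

**Lemma 1.** *For each $E$, the map $\Pi$ is injective on the span of the wedges of excess at most $E$, provided all $k_\sigma$ are large enough.*

*Proof.* Divide the electrons into groups, each of a single spin. Place group $i$, which has $k_i$ members, at $w_i+\epsilon_iv^{(i)}$. Collect the terms of (2.4) in which group $i$ has the occupations $\gamma^{(i)}$. They contain $\epsilon_i$ at least to the power $sk_i(k_i-1)+e(\gamma^{(i)})$, which we call the order of $\gamma^{(i)}$. At these orders all derivatives act within the groups, and the coefficient is

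$$
\pm S(w)\prod_i\Pi F_{\gamma^{(i)}}(v^{(i)})\prod_{i<j}(w_i-w_j)^{2sk_ik_j+\gamma^{(i)}\cdot\gamma^{(j)}}. \tag{2.5}
$$

Here $S(w)$ is evaluated with each electron at the centre of its group.

Fix a spin and drop its label. Let $1_a$ denote one electron in level $a$, and put $\Lambda=\sum_a1_a$. The occupations $\beta=\Lambda$ and $\beta=r\Lambda+1_a$ minimize $\sum_a\gamma_a^2$ at their size. For any $\gamma$ of the same size it follows that

$$
e(\gamma)\le e(\beta)\ \Longrightarrow\ \operatorname{lev}\gamma\ge\operatorname{lev}\beta,\ \text{ with equality only for }\gamma=\beta. \tag{2.6}
$$

*Step 1: $\Pi F_\Lambda\neq0$.* Put the $p$ electrons on the ring $\zeta^l$, where $\zeta=e^{2\pi i/p}$. Let $c_b$ be the $b$-th derivative of $(1+z+\dots+z^{p-1})^s$ at $z=1$. It is positive for $b<p$. The column $\partial^b$ has the entries $c_b\zeta^{-l(s+b)}$, so the determinant is nonzero. Replacing the column $\partial^a$ by $z\partial^{a+1}$ multiplies it by

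$$
t_a=c_{a+1}/c_a\le s(p-1).
$$

*Step 2: for each $a<p$ there is an $r$ with $\Pi F_{r\Lambda+1_a}\neq0$.* For $a=0$ take $r=0$. Suppose the claim holds for $\beta=r\Lambda+1_a$, and put $\beta'=r\Lambda+1_{a+1}$. If $\Pi F_{\beta'}\ne0$ we are done, so assume $\Pi F_{\beta'}=0$.

Evaluate $\Pi F_{\beta'+\Lambda}$ on $pr+1$ electrons near $0$ and a small ring centred at $1$. Take the coefficient at the orders of $\beta$ and $\Lambda$. The total level exceeds that of $\beta+\Lambda$ by one, so (2.6) leaves two distributions of the colours.

The first is $(\beta,\Lambda-1_a+1_{a+1})$. By (2.5) it contributes $\pm t_a\,\Pi F_\beta\,\Pi F_\Lambda$.

The second is $(\beta',\Lambda)$, taken one order beyond its leading order in the size of the first group. The ring multiplies the determinant of that group by $\pm\prod_l(1-u_l)^{sp+1}$, and replaces each $D$ by $D\circ(1-z)^{sp}$. Now $z^m\partial^b\circ z=z^{m+1}\partial^b+bz^m\partial^{b-1}$. The prefactor and the first term give multiples of $\Pi F_{\beta'}=0$. The second term repeats a column unless $(m,b)=(r,a+1)$. This distribution therefore contributes $\pm sp(a+1)\,\Pi F_\beta\,\Pi F_\Lambda$.

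Since $t_a<sp(a+1)$, the two contributions cannot cancel. Hence $\Pi F_{\beta'+\Lambda}\ne0$.

*Step 3: injectivity.* For each colour choose $\beta_{\sigma a}=r_{\sigma a}\Lambda_\sigma+1_{\sigma a}$ as in Step 2. Let $F\neq0$ have excess at most $E$, and let $\gamma$ be a nonzero sector of $F$ with $\operatorname{lev}\gamma$ maximal. Its polynomial $S$ has degree at most $E$, and $\gamma_{\sigma a}-k_\sigma/p_\sigma$ is bounded in terms of $E$. For large $k_\sigma$ we may thus write

$$
\gamma=\sum_{\sigma,a}x_{\sigma a}\beta_{\sigma a}+\sum_\sigma x_\sigma\Lambda_\sigma,\qquad x_{\sigma a}=E+\gamma_{\sigma a}-\min_b\gamma_{\sigma b},\qquad x_\sigma\ge0 .
$$

Form groups of these types and take the coefficient of $\Pi F$ at their orders. By (2.6) and maximality, only this distribution of colours contributes. So $\Pi F=0$ would force $S(w)\equiv0$ in (2.5).

Now $S$ is a polynomial in the first $E$ power sums of each colour. The first $E$ power sums of the centres of each type $\beta_{\sigma a}$ can be varied freely, since $x_{\sigma a}\ge E$. The vectors $\beta_{\sigma a}$ are linearly independent, with determinant $1+\sum_ar_{\sigma a}$ for each spin. The power sums of the colours can therefore be varied freely too. This gives $S=0$, a contradiction. ∎

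The wedge of the standard basis has bounded excess. Thus $\Psi_n\ne0$ for large $n$.

We shall use Lemma 1 in the following form. Fix $t$ and a point $w$. For each spin, let $\varphi$ consist of $k_\sigma$ independent linear forms on $\mathcal O_\sigma$. We require their common kernel to be stable under left multiplication by $z$, and to contain $(z-w)^{T_\sigma}\mathcal O_\sigma$ for some $T_\sigma$ with $p_\sigma T_\sigma\le k_\sigma+t$. Let $\|\varphi\|$ be the product of their norms in the basis $(z-w)^m\partial^a$.

Let $H$ be a polynomial with $H(w)\ne0$, and let $h$ be the sum of the inverse distances from $w$ to its zeros. Consider a product $\Theta(u)$ of determinants, one for each spin, whose columns are labelled by operators $D\in\mathcal O_\sigma$. Each has $k_\sigma$ rows $D(Hg_l^s)(u_l)$, and any number of further rows that are polynomials in the coefficients of $g$. Define $\Theta_\varphi$ by replacing the former rows by $\varphi(D)$ and setting $g=(z-w)^{|k|}$ in the latter.

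**Lemma 2.** *If all $k_\sigma\ge k_0(t)$, then for $0<\delta\le1$,*

$$
|H(w)|^{|k|}\,|\Theta_\varphi|\le C\|\varphi\|\Big(\frac{1+h}{\delta}\Big)^{C}\max_{|u_l-w|\le\delta}|\Theta(u)|, \tag{2.7}
$$

*where $C$ depends only on $k$, $t$, $s$ and the $p_\sigma$.*

*Proof.* Take $w=0$. Laplace expansion gives $\Theta=\Pi F$. Here $F$ is a sum of wedges of the operators $D\circ H$, each multiplied by a complementary minor, which is a symmetric polynomial in $u$.

Let $\Omega$ be the wedge of the forms $D\mapsto\varphi(D\circ H(0)/H)$. These forms satisfy the same hypotheses as $\varphi$, and $\|\Omega\|\le C\|\varphi\|(1+h)^C$.

On the quotient by their kernel, a polynomial $y(z)$ acts with the single eigenvalue $y(0)$. Multiplying a wedge by $\prod_ly(u_l)$ therefore multiplies its value under $\Omega$ by $y(0)^{|k|}$. Such products span the symmetric polynomials. The complementary minors may thus be evaluated at $u=0$, which gives $\Omega(F)=H(0)^{|k|}\Theta_\varphi$.

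Modulo $z^{T_\sigma}\mathcal O_\sigma$ the kernel has dimension at most $t$, so $z^t$ annihilates it. The kernel therefore lies in $z^{T_\sigma-t}\mathcal O_\sigma$. A monomial wedge on which $\Omega\ne0$ must then contain every monomial with $m<T_\sigma-t$ and none with $m\ge T_\sigma$. Its excess is bounded in terms of $t$ and the $p_\sigma$ alone.

By Lemma 1, the coefficients of these wedges in $F$ are bounded by finitely many Taylor coefficients of $\Theta$. Cauchy's estimate now gives (2.7). ∎

### C. Adding electrons

We next show that multiplying the state by vortices is dominated by adding clusters of electrons. For use in Section II D, we allow the state to carry defects.

Choose points $w_1,\dots,w_j$ in the unit disc, at mutual distances at least $\delta$. Declare each to be a *particle* of some colour $(\sigma,a)$, a *hole* of some colour, or *empty*. Define $A(Z;w)$ by (2.2), with two changes:

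- A particle at $w_l$ adds the column $(z-w_l)^{-1}\partial^a$.
- A hole at $w_l$ adds the row formed by the coefficient of $\partial^a$ in $D$ at $w_l$.

The number of electrons in $Z$ is adjusted to keep the matrices square, and $d$ refers to that number.

Let $r=(r_\sigma)$. Define $k^{(l)}_\sigma=p_\sigma r_\sigma$, increased by one if $w_l$ is a hole of spin $\sigma$ and decreased by one if it is such a particle. We claim that there is an $r_0$, depending only on $s$ and the $p_\sigma$, such that for all $r_\sigma\ge r_0$,

$$
|A(Z;w)|\prod_{l,i}|z_i-w_l|^{\,r_{\sigma_i}+2s|k^{(l)}|}\le C\Big(\frac{1+h}{\delta}\Big)^C\max_u|\Psi_{n+jr}(u,Z)|. \tag{2.8}
$$

Here $h=\sum_{l,i}|z_i-w_l|^{-1}$, and $u$ consists of $k^{(l)}$ new electrons within $\delta$ of each $w_l$. The constant may depend on $j$ and $r$.

To prove this, put $g_0=\prod_l(z-w_l)^{|k^{(l)}|}$ and $y_\sigma=\prod_l(z-w_l)^{r_\sigma}$. For $D\in\mathcal O_\sigma$ define

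$$
\hat D=y_\sigma^{-1}g_0^{-s}\circ D\circ g_0^s .
$$

This maps the column space of $\Psi_{n+jr}$ bijectively onto

$$
\mathcal D_\sigma(n_\sigma,d)\oplus\mathcal P_1\oplus\dots\oplus\mathcal P_j . \tag{2.9}
$$

The summand $\mathcal P_l$ is the space of polar parts of $(z-w_l)^{-r_\sigma-s|k^{(l)}|}\,\mathcal O_\sigma\,(z-w_l)^{s|k^{(l)}|}$. It is a translate of a fixed space of dimension $p_\sigma r_\sigma$. For $r_\sigma\ge p_\sigma$ it contains the operators $(z-w_l)^{-1}\partial^a$, and we fix a basis that includes them.

Compare the image of the standard basis with the basis of (2.9) just described. The change of basis is block triangular with respect to the weight at infinity, and unitriangular in each weight $\ell\ge0$. The remaining finite block is independent of $n$. Its entries are polynomials in the $w_l$ and the $(w_l-w_m)^{-1}$, and it is invertible whenever the $w_l$ are distinct. Its determinant is therefore a constant times a product of powers of the $w_l-w_m$.

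Let $\varphi^{(l)}(D)$ be the coordinates of the polar part of $\hat D$ at $w_l$. For a particle, omit the coordinate along $(z-w_l)^{-1}\partial^a$. For a hole, add the constant Laurent term at $w_l$ of the coefficient of $\partial^a$ in $\hat D$.

There are $k^{(l)}_\sigma$ such forms, with norms at most $C\delta^{-C}$. Their kernel is stable under $z$ and contains $(z-w_l)^{r_\sigma+p_\sigma}\mathcal O_\sigma$. Lemma 2 thus applies with $t=1+\max_\sigma p_\sigma^2$, and this fixes $r_0$.

Apply the lemma to $\Psi_{n+jr}(u,Z)$ at $w_1,\dots,w_j$ in turn, using discs of radius $\delta/3$. At each step $H$ is $Q^s$, where $Q(z)=\prod_i(z-z_i)$, times the factors belonging to the other clusters. Hence $|H(w_l)|\ge c\,\delta^C|Q(w_l)|^s$.

At the end, the row of $z_i$ is $y_\sigma(z_i)g_0(z_i)^s(\hat DJ_i^s)(z_i)$. After the change of basis, the rows of polar coordinates eliminate the corresponding columns and leave $\pm A(Z;w)$. Collecting the factors proves (2.8).

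Now take a single empty point at the origin, with $\delta=1/N$. Write

$$
k_\sigma=p_\sigma r_\sigma,\qquad b_\sigma=r_\sigma+2s|k|=(Kk)_\sigma .
$$

The number $b_\sigma$ is exactly the increase of the flux $\Phi_\sigma$. By subharmonicity, the maximum of $|\Psi_{n+r}|^2$ is at most $N^C$ times its integral over $|u_l|\le2/N$. The spherical weights are bounded below there. Rotating the origin to an arbitrary point $w$, we obtain

$$
W_n(Z)\prod_i\chi(x_i,w)^{2b_{\sigma_i}}\le N^C(1+h_w)^C\int_{\chi(u_l,w)\le2/N}W_{n+r}(u,Z)\,du, \tag{2.10}
$$

where $h_w=\sum_i\chi(x_i,w)^{-1}$.

Let $f$ have zero mean and $\|\Delta f\|_\infty\le CN$. It then varies by $O(1)$ over the cap in (2.10). Multiply (2.10) by $e^{X_f(Z)+k\cdot f(w)}$, replace $k\cdot f(w)$ on the right by $X_f(u)$, and extend the $u$ integral to the whole sphere.

Next average the logarithm of the inequality over $w$, with a probability density $\mu\le2$. The average of $\ln\chi^2$ is $G\mu-1$, and that of $\ln(1+h_w)$ is at most $\ln(1+4N)$. Exponentiating and integrating over $Z$ gives

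$$
\ln\mathcal Z_n[f+b\,G\mu]-b\cdot\mathbf N+\int k\cdot f\,\mu\,dx\le\ln\mathcal Z_{n+r}[f]+C\ln N .
$$

Because $b=Kk$, we have $\mathcal E[f+b\,G\mu]=\mathcal E[f]-\int k\cdot f\,\mu\,dx+O(1)$. For the same reason, $\frac12\mathbf N^TK\mathbf N$ increases by $b\cdot\mathbf N+O(1)$. Therefore

$$
R_n[f+b\,G\mu]\le R_{n+r}[f]+C\ln N. \tag{2.11}
$$

### D. Removing electrons

We need an opposite inequality only for $f=0$ and equal $n_\sigma$. We shall find a fixed integer $r_*>0$ such that, for all large $n$,

$$
R_n[0]\le R_{n-r_*}[0]+C\ln N. \tag{2.12}
$$

The idea is to remove of order $M$ electrons near one point. This leaves only $O(\sqrt M)$ defects, and (2.8) repairs them at the price of $O(\sqrt M)$ electrons.

*The cluster to be removed.* Monomials $\prod_iz_i^{m_i}$ are orthogonal, so $\Psi_n$ defines a probability distribution for the exponents. By rotation invariance, each $m_i$ is uniform on $0,\dots,\Phi$.

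For $1\le M\le\Phi+1$, let $k_\sigma\le M$ count the electrons of spin $\sigma$ with $m_i<M$. As a function of these electrons, $\Psi_n$ has the form $\Pi F$. Their exponents therefore sum to

$$
s|k|(|k|-1)+e_k+E=\tfrac12k^TKk+E+O(M),\qquad E\ge0 .
$$

Put $B_M=\sum_i(M-m_i)_+$ and $\bar k_\sigma=Mp_\sigma/(2sP+1)$. Completing the square shows that, for a suitable $C_1$,

$$
Y_M\equiv\tfrac12\nu M^2+C_1M-B_M\ \ge\ \tfrac12(k-\bar k)^TK(k-\bar k)+E\ \ge0 . \tag{2.13}
$$

On the other hand, $\langle B_M\rangle=NM(M+1)/[2(\Phi+1)]$ and $N/(\Phi+1)=\nu+O(1/N)$. Hence

$$
\langle Y_M\rangle\le C_2M, \tag{2.14}
$$

with $C_1$ and $C_2$ independent of $M$.

In orbital $m$, the mean of $-\ln\chi(x,0)^2$ is

$$
\lambda(m)=\sum_{M=m+1}^{\Phi+1}\frac1M=\sum_{M=1}^{\Phi+1}a_M(M-m)_+ ,
$$

where $a_M=1/[M(M+1)]$ for $M\le\Phi$ and $a_{\Phi+1}=1/(\Phi+1)$. The mean of $\sum_i\lambda(m_i)$ is $N$. With $Y=\sum_Ma_MY_M$, we thus have

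$$
\sum_i\lambda(m_i)=N+\langle Y\rangle-Y,\qquad Y\ge0,\qquad\langle Y\rangle\le C\ln N. \tag{2.15}
$$

Now fix a large $M$, independent of $N$. In the rest of this subsection, unnumbered constants may depend on $M$. By (2.13) and (2.14), some occupation pattern of the first $M$ orbitals has probability at least $2^{-\kappa M-1}$ and satisfies

$$
\tfrac12(k-\bar k)^TK(k-\bar k)+E\le2C_2M . \tag{2.16}
$$

Let $\Xi(Z)$ be the coefficient of the corresponding monomial in $u$ in $\Psi_n(u,Z)$. Here $Z$ denotes the other $N'=N-|k|$ electrons.

The exponents in $\Xi$ are distributed as the remaining exponents in $\Psi_n$, conditioned on the orbitals of the pattern being occupied. That event has probability at least $c$, so the conditional mean of $Y$ is $O(\ln N)$. Each removed electron has $\lambda\le C\ln N$, and the mean of $1/|z|$ is $O(\sqrt N)$ in any orbital. Writing $h=\sum_i|z_i|^{-1}$, we find

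$$
\|\Xi\|^2\ge N^{-C}\mathcal Z_n[0],\qquad -\Big\langle\sum_i\ln\chi(x_i,0)^2\Big\rangle_\Xi\ge N-C\ln N,\qquad\langle h\rangle_\Xi\le N^C. \tag{2.17}
$$

*Expansion of $\Xi$.* Expand $\Psi_n(u,Z)$ along the rows of the $u_l$, and let $\mathcal C$ be the set of columns used in those rows. Every term of that minor has degree at least $s|k|(|k|-1)$ plus the weight of $\mathcal C$. The Taylor coefficients we need are bounded by $C|Q(0)|^{s|k|}(1+h)^C$.

The entries of the complementary minor are $z_i^{s|k|}(D'J_i^s)(z_i)$, where $J_i$ now refers to $Z$ alone and

$$
D'=z^{-s|k|}\circ D\circ z^{s|k|}\prod_l(1-u_l/z)^s .
$$

This operator is $(n,d')$-admissible with $d'=s(N'-1)$, and each power of $u$ lowers its weight by one. Expand it in the basis made of the monomials of weight below $n$, negative $m$ included, and the standard operators of higher weight.

The largest weight of a wedge of $N'$ such basis elements, with the given spins, is the total weight of the $\mathcal D_\sigma$ minus $e_k$. Counting degrees shows that any wedge $\omega$ contributing to $\Xi$ is within $E$ of this maximum. There are thus boundedly many pairs $(\mathcal C,\omega)$.

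Both $\omega$ and the complement of $\mathcal C$ contain every basis element above some weight that is independent of $n$. The map $D\mapsto D'$ does not raise weights and is unitriangular in each, so those elements contribute a factor one. We conclude that

$$
\Xi(Z)=\prod_iz_i^{2s|k|}\sum_\omega c_\omega\,[\omega](Z),\qquad|c_\omega|\le C(1+h)^C, \tag{2.18}
$$

where $[\omega]$ is the product (2.2) with the columns $\omega$.

*Repairing the defects.* Let $L=\lfloor M/(2sP+1)\rfloor$. By (2.16), the maximal wedge differs from the basis of $z^L\mathcal D_\sigma(n-L,d')$ in $O(\sqrt M)$ monomials. Each weight holds at most $P$ monomials, so exchanging a large number $x$ of them costs a weight of order $x^2$ at least. Since $E\le2C_2M$, every $\omega$ differs from that basis in at most $j=\lceil C_3\sqrt M\rceil$ monomials, with $C_3$ independent of $M$.

We now make the choice of $M$ so large that

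$$
r_*=L-jr_0>0 .
$$

Factor $z^L$ out of $\omega$. Introduce a hole for each missing monomial and a particle for each extra one, and add empty points until there are $j$ in all. Form $A(Z;w)$ with the parameter $n-L$. Put the points on the circles $|w_l|=l\delta$, with the particles inside the holes, where

$$
\delta^{-1}=(j+1)N(1+h).
$$

Then $[\omega]/\prod_iz_i^L$ is, up to sign, a Laurent coefficient of $A(Z;w)$. Indeed, for $m\ge0$ the coefficient of $w_l^m$ in a hole row selects the column $z^m\partial^a$ and vanishes on the particle columns. The coefficient of $w_l^m$ in a particle column is $z^{-m-1}\partial^a$. Cauchy's estimate gives

$$
|[\omega]|\le\delta^{-C}\prod_i|z_i|^L\,\max_w|A(Z;w)| .
$$

Apply (2.8) with all $r_\sigma=r_0$. Since $j\delta h\le\frac12$, the products $\prod_i|z_i-w_l|$ and $\prod_i|z_i|$ agree within a constant factor. The number of electrons added is $|k|-Pr_*$. Together with (2.18), this yields

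$$
|\Xi(Z)|\le N^C(1+h)^C\prod_i|z_i|^{b_*}\max_{|u_l|\le1/N}|\Psi_{n-r_*}(u,Z)|,\qquad b_*=(2sP+1)r_* .
$$

The exponent $b_*$ is the difference of the two fluxes. Square the inequality, insert the spherical weights, and use subharmonicity in $u$ as before. Jensen's inequality and (2.17) then give

$$
\mathcal Z_{n-r_*}[0]\ge N^{-C}\|\Xi\|^2\Big\langle(1+h)^{-C}\prod_i\chi(x_i,0)^{-2b_*}\Big\rangle_\Xi\ge N^{-C}e^{b_*N}\mathcal Z_n[0].
$$

Since $\frac12\mathbf N^TK\mathbf N$ decreases by $b_*N+O(1)$, this is (2.12).

### E. Evaluation of the functional

Starting from $n\pm1$, apply (2.12) a fixed number of times, until the index is at most $n-r_0$. Then return to $n$ by (2.11) with $f=0$ and $\mu=1$. This shows that

$$
|R_{n+1}[0]-R_n[0]|\le C\ln N. \tag{2.19}
$$

For $\tau=1,\dots,\kappa$, choose $r^{(\tau)}_\sigma=r_0+\delta_{\sigma\tau}$. These vectors are linearly independent, and so are the corresponding $b^{(\tau)}$. Using each of them once raises every $n_\sigma$ by $r_1=\kappa r_0+1$.

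Given $f$, write $\Delta f=\sum_\tau b^{(\tau)}\eta_\tau$, where the $\eta_\tau$ have zero mean. Let $j$ now be the least positive integer with $j\ge\max_\tau\|\eta_\tau\|_\infty$. Then $\mu_\tau^\pm=1\pm\eta_\tau/j$ are probability densities bounded by 2, and

$$
f=j\sum_\tau b^{(\tau)}G\mu^+_\tau,\qquad 0=f+j\sum_\tau b^{(\tau)}G\mu^-_\tau .
$$

Strip off the $j\kappa$ terms of each sum one at a time, using (2.11). We obtain

$$
R_{n-jr_1}[0]-Cj\ln N\le R_n[f]\le R_{n+jr_1}[0]+Cj\ln N. \tag{2.20}
$$

If $\|\Delta f\|_\infty\le cN$ with $c$ small, all indices lie between $n/2$ and $2n$. All intermediate probes then meet the condition under which (2.11) was derived. By (2.19), both ends of (2.20) equal $R_n[0]+O(j\ln N)$. Since $j\le C(1+\|\Delta f\|_\infty)$, the theorem is proved.

## III. WAVE FUNCTIONS

The squared wave function in the density representation is the probability distribution of the density. Fix a cutoff $\ell_0$, on which the constants of this section may depend. Let

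$$
\xi_{\sigma\ell m}=\sum_{i:\,\sigma_i=\sigma}Y_{\ell m}(x_i),\qquad1\le\ell\le\ell_0,
$$

with real orthonormal spherical harmonics. For a profile $\delta\rho_\sigma=\sum_{\ell,m}\rho_{\sigma\ell m}Y_{\ell m}$, define

$$
I(\rho)=\frac12\sum_{\ell,m}\frac{\rho_{\ell m}^TK\rho_{\ell m}}{\ell(\ell+1)}=-\sum_{\sigma,\tau}K_{\sigma\tau}\iint\delta\rho_\sigma(x)\ln\chi(x,y)\,\delta\rho_\tau(y)\,dx\,dy. \tag{3.1}
$$

The weight $e^{-I}$ is the Jastrow form (1.1), written for a smooth density.

Suppose $\ln N\le|\rho|\le cN$. Reweight the state by $e^{X_f}$, where $f_{\ell m}=K\rho_{\ell m}/[\ell(\ell+1)]$. For $|v|\le|\rho|$, two applications of (1.2) give

$$
\ln\big\langle e^{v\cdot(\xi-\rho)}\big\rangle_f\le C|v|^2+C|\rho|\ln N .
$$

Take $v$ of length $\sqrt{|\rho|\ln N}$ along each positive and negative coordinate direction. By Markov's inequality, for a large enough $C'$ the event $|\xi-\rho|\le C'\sqrt{|\rho|\ln N}$ has reweighted probability at least $\frac12$.

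On this event $X_f=2I(\rho)+O(|\rho|^{3/2}\sqrt{\ln N})$, while $\mathcal E[f]=I(\rho)$. Undoing the reweighting, we find

$$
\ln\operatorname{Prob}\Big(|\xi-\rho|\le C'\sqrt{|\rho|\ln N}\Big)=-I(\rho)\left[1+O\Big(\sqrt{\tfrac{\ln N}{|\rho|}}\Big)\right]. \tag{3.2}
$$

This is the sense in which (1.1) is the long-distance wave function. No matrix other than $K$ has this property.

### A. Unpolarized states

Let $p_\uparrow=p_\downarrow=p$, and write $f_{\uparrow,\downarrow}=f_{\rm c}\pm f_{\rm s}$. Then

$$
\mathcal E[f]=\frac\nu2\int|\nabla f_{\rm c}|^2dx+p\int|\nabla f_{\rm s}|^2dx,\qquad\nu=\frac{2p}{4sp+1}. \tag{3.3}
$$

In the range of (3.2), charge and spin decouple. The spin coefficient is that of free electrons at filling $2p$: neither vortex attachment nor projection changes it.

For $s=p=1$ the state is Halperin's $(3,3,2)$ function [18]. The first case without a plasma analogy is the singlet at $\nu=4/9$. Its exponents are $5/2$ for like spins and $2$ for unlike spins.

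### B. Partially and fully polarized states

No relation between $p_\uparrow$ and $p_\downarrow$ was needed. For example, the partially polarized state at $\nu=3/7$ has $(p_\uparrow,p_\downarrow)=(2,1)$ and

$$
K=\begin{pmatrix}5/2&2\\2&3\end{pmatrix},\qquad K^{-1}=\frac17\begin{pmatrix}6&-4\\-4&5\end{pmatrix}. \tag{3.4}
$$

For $\kappa=1$ we obtain the exponent $1/\nu$ of Ref. [2], for every fully polarized state in the sequence $p/(2sp+1)$.

### C. Origin of the fractional exponents

Every microscopic wave function above is a polynomial, and (2.10) shows how the fractions arise. To keep its effective Landau levels filled, the state must accept electrons of spin $\tau$ in multiples of $p_\tau$. A cluster with $k_\tau=p_\tau r_\tau$ presents the integer number $b_\sigma=r_\sigma+2s|k|$ of vortices to an electron of spin $\sigma$. Shared among the members of the cluster, this is $2s+\delta_{\sigma\tau}/p_\tau$ vortices each. A smooth density profile registers only this average.

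## IV. RIGIDITY OF CHARGE AND SPIN

The same inequalities control localized observables. Let $U_\sigma(w)=\sum_{i:\,\sigma_i=\sigma}G(x_i,w)$ be the logarithmic potential of spin $\sigma$.

By (2.11) and (2.19), $R_{n+r^{(\tau)}}[0]\le R_n[0]+C\ln N$. Integrating (2.10) therefore gives

$$
\big\langle e^{b^{(\tau)}\cdot U(w)}(1+h_w)^{-C}\big\rangle\le N^C .
$$

Since $\langle h_w\rangle=2N$, the Cauchy-Schwarz inequality yields, for a fixed small $\epsilon>0$,

$$
\big\langle e^{\epsilon\, b^{(\tau)}\cdot U(w)}\big\rangle\le N^C. \tag{4.1}
$$

For a bound in the opposite direction, take $w=0$. The mean of $\chi(x,0)^{-1}$ in orbital $m$ is

$$
\prod_{M=m+1}^{\Phi+1}\frac{M}{M-1/2}\le\exp\Big[\frac{\lambda(m)}2+\frac1{m+1}\Big].
$$

The Pauli principle gives $\sum_i(m_i+1)^{-1}\le C\ln N$, and (2.15) gives $\sum_i\lambda(m_i)\le N+C\ln N$. Radial functions are diagonal in the monomial basis, so

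$$
\big\langle e^{-\frac12\sum_\sigma U_\sigma(w)}\big\rangle\le N^C. \tag{4.2}
$$

The $b^{(\tau)}$ are linearly independent and sum to a positive multiple of $(1,\dots,1)$. The origin is thus interior to the convex hull of the coefficient vectors in (4.1) and (4.2). Hölder's inequality gives $\langle e^{c|U_\sigma(w)|}\rangle\le N^C$ for every $\sigma$ and $w$.

For any $C^2$ probe we have $X_f-\langle X_f\rangle=\sum_\sigma\int U_\sigma\,\Delta f_\sigma\,dx$. Put $\|\Delta f\|_1=\sum_\sigma\int|\Delta f_\sigma|\,dx$. Jensen's and Markov's inequalities then give, for $t\ge0$,

$$
\operatorname{Prob}\Big(|X_f-\langle X_f\rangle|>(C\ln N+t)\,\|\Delta f\|_1\Big)\le e^{-ct}. \tag{4.3}
$$

In two dimensions $\|\Delta f\|_1$ is invariant under rescaling. The charge and the spin inside a smooth window of any size therefore fluctuate by at most $O(\ln N)$.

## V. CONCLUSION

We have derived the Gaussian generating functional and the non-analytic Jastrow exponents directly from the JK wave functions. The result holds at every polarization of the sequence $\nu=P/(2sP+1)$ and at every large system size. All terms omitted by the one-loop theory together contribute at most the right side of (1.2). Both charge and spin obey the rigidity bound (4.3).

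Some questions remain. The error in (1.2) dominates for probes of amplitude below $\ln N$. We have therefore not proved a central limit theorem for typical fluctuations, nor the $q^2$ sum rule for the structure factor. Our statements concern the JK trial states, and do not cover other projections or exact Coulomb ground states. States with reversed effective field are also excluded, for the reason given in the Appendix.

## APPENDIX: COMPARISON WITH EARLIER RESULTS

The kernel $K^{-1}$ agrees with the one found in Ref. [3] and, for Halperin states, with Ref. [8]. Those works calculate a two-point function within a Gaussian theory. Equation (1.2) instead bounds the complete generating functional of a microscopic LLL state. It remains valid when the probe changes the density by a finite fraction.

For $P=1$ the state is the Laughlin plasma. There, in the plane, sharper results are known: a central limit theorem [9], and the leading behaviour of the maximum of the potential [10]. Their proofs, like that of the incompressibility estimate [11], start from a positive Boltzmann weight with pair interactions. Such a weight is missing once some $p_\sigma>1$, because the terms of the determinant can cancel. Lemma 1 and the removal argument of Section II D control those cancellations.

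Reference [3] also allows negative $p_\uparrow$ and $p_\downarrow$. The theorem cannot be extended to that case with the same $K$. On the vector $(1,-1)$, the quadratic form of $K$ equals $1/p_\uparrow+1/p_\downarrow<0$. Hence $\mathcal E$ takes negative values, whereas $\ln\langle e^{X_f}\rangle\ge0$ in any uniform state, by Jensen's inequality. At $\nu=2/3$ this is the known phase separation of the $(1,1,2)$ plasma [8,19]. Determining the spin part of the functional for those states remains open.
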